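\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent\textbf{Definition.}}{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{\large\bfseries PACHNER MOVES ON FIBRE-FREE HAKEN 3-MANIFOLDS\\
WITHOUT A CANONICAL HIERARCHY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\noindent\small\textsc{Abstract.}
Mijatovi\'c bounded the number of Pachner moves between two triangulations of a fibre-free Haken 3-manifold by constructing a canonical hierarchy. We give a short proof of his theorem in which the hierarchy need not be canonical. Its main step shows that every essential surface of bounded topological complexity acquires bounded weight after a homeomorphism supported in the characteristic submanifold. Simple pieces, $I$-bundles and Seifert fibred pieces are then treated by a single induction.
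\end{quotation}

\section{INTRODUCTION}

Pachner~\cite{pachner} showed that two triangulations of a compact PL manifold always differ by finitely many local moves. In dimension three the moves are these.

\begin{defin}
Divide the boundary of the 4-simplex into two balls, each a union of tetrahedra. A \emph{Pachner move} replaces a copy of one ball in a triangulation by the other. On the boundary of a manifold we may also attach or remove a tetrahedron along one, two or three of its faces.
\end{defin}

Triangulations need not be combinatorial. Write $e(x)=2^x$, and let $e^k$ be the $k$-th iterate of $e$. The following theorem is due to Mijatovi\'c~\cite{mij}, who obtained it with $a=200$. The term fibre-free is defined in section~\ref{sec:statement}. It covers every Haken manifold in which no strongly simple piece of the JSJ-decomposition is a surface bundle or semi-bundle.

\begin{thm}
Two triangulations of a fibre-free Haken 3-manifold, with $p$ and $q$ tetrahedra, become isomorphic after at most $e^{2^{ap}}(p)+e^{2^{aq}}(q)$ Pachner moves, where $a=40$. The isomorphism is supported in the characteristic submanifold, up to isotopy, and preserves each boundary component.
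\end{thm}

The original proof takes both triangulations to a third, built from a canonical hierarchy in the manner of Haken (see also~\cite{matveev}). It needs separate weight estimates for canonical tori, canonical annuli, closed surfaces, spanning annuli and discs. It also needs a genus bound for the hierarchy and the main theorem of~\cite{mijSF} on Seifert fibred spaces. Coward and Lackenby~\cite{CL} adapted this proof to bound Reidemeister moves. More recently Lackenby~\cite{lack} constructed hierarchies of controlled weight in a fixed link exterior, again using the construction of Haken and Matveev.

We compare the two triangulations directly. One estimate, proposition~\ref{prop:weight}, allows any essential surface of bounded complexity to be made a subcomplex of both. We cut along such a surface and apply induction twice: once to find a pants decomposition of the surface which is short in both triangulations, and once to obtain a homeomorphism which can be glued up. Only the length of the hierarchy affects the height of the tower, so no separate genus bound is needed. The main theorem of~\cite{mijSF} is not used, nor is any result proved in~\cite{mij}.

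The induction is a quantitative form of the one in Johannson's finiteness theorem for mapping class groups~\cite{joh}. Following a subsurface through successive $I$-bundles goes back to Haken and is also used in~\cite{cooper}. Simplifying curves by surface homeomorphisms is Lickorish's idea~\cite{lick}, which we use in a form due to Geelen, Huynh and Richter~\cite{GHR}. Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW} applied a similar untangling theorem to annuli in 3-manifolds.

Section~\ref{sec:normal} sets out the background and proves the weight estimate. Section~\ref{sec:statement} states the theorem in full. Section~\ref{sec:hier} treats one step of the hierarchy, and section~\ref{sec:proof} runs the induction and counts the moves.

\section{CHARACTERISTIC SUBMANIFOLDS AND NORMAL SURFACES}
\label{sec:normal}

All 3-manifolds are compact, orientable and PL, and subdivisions are linear on each simplex. In each statement $n$ is an upper bound for the number of top-dimensional simplices in the given triangulations, and for any other numerical data. A quantity is \emph{bounded} if it is at most $e^C(n)$ for an absolute constant $C$. These constants are added up in section~\ref{sec:proof}.

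\subsection{BOUNDED HOMEOMORPHISMS}

\begin{defin}
The \emph{size} of a homeomorphism from a triangulation $Q$ to a triangulation $P$ is the least number of top-dimensional simplices in a subdivision of $Q$ whose simplices it maps linearly into simplices of $P$. A homeomorphism is \emph{bounded} if its size is.
\end{defin}

A map and its inverse have the same size. A composite of maps of sizes $s$ and $s'$ has size at most $72ss'$: intersect the two subdivisions of the middle triangulation and subdivide the resulting convex cells barycentrically. So a product of boundedly many bounded homeomorphisms is bounded.

We use the \emph{ball theorem}: a triangulated 3-ball with $n$ tetrahedra can be turned into the cone on its boundary by at most $cn^22^{cn^2}$ interior Pachner moves, where $c=6\cdot10^6$. This is theorem 5.2 of~\cite{mijSF}, a version of the theorem on $S^3$ in~\cite{mijS3}. For a disc, shelling gives the same conclusion with linearly many moves.

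\begin{lem}\label{lem:extend}
Let $u$ be a bounded homeomorphism between the boundaries of two triangulated discs, two 3-balls, or two solid tori with bounded meridian discs. If $u$ extends over the interiors, then it has a bounded extension.
\end{lem}

\begin{proof}
Each Pachner move is realised by a bounded homeomorphism. So discs and balls may be replaced by cones, and we extend by coning.

On a torus, two isotopic curves of bounded length are related by boundedly many pushes across discs, through curves of bounded length (remove bigons one at a time). Each push is a bounded homeomorphism, and it extends into a collar by the case of balls. So we may assume that $u$ matches the boundaries of the meridian discs. Extend over these discs and then over the complementary balls.
\end{proof}

\subsection{BOUNDARY PATTERNS AND FIBRED SUBMANIFOLDS}

Let $X$ be irreducible, and either Haken or with non-empty boundary. A \emph{pattern} $\Gamma\subset\partial X$ is a disjoint union of circles and trivalent graphs whose complementary regions, the \emph{faces}, are incompressible. Isotopies preserve $\Gamma$ unless we say otherwise, and triangulations contain it in their 1-skeleton. A set is \emph{pure} if it misses $\Gamma$. A loop is \emph{essential} if it is not null-homotopic. A pure proper arc is \emph{essential} if it is not homotopic, rel endpoints, into a face.

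A two-sided properly embedded surface $F$ is \emph{$\Gamma$-essential} if it is incompressible, has no sphere or boundary parallel disc components, and every pure proper arc in $F$ which is inessential in $X$ cuts a pure disc off $F$. By the loop theorem, applied to the double of $X$ along its faces, the last condition is the usual $\Gamma$-boundary incompressibility. When $\partial X$ is incompressible, an \emph{essential} surface is one that is $\emptyset$-essential and not boundary parallel.

A submanifold $V\subset X$ is \emph{fibred} if its fibres are essential and each component is of one of two kinds:
\begin{itemize}
\item a Seifert fibred space meeting $\partial X$ in a pure union of fibres;
\item an $I$-bundle meeting $\partial X$ in its horizontal boundary, which is pure.
\end{itemize}
By Jaco--Shalen~\cite{JS} and Johannson~\cite{joh} there is a \emph{characteristic submanifold} $\Sigma(X,\Gamma)$. It is fibred with $\Gamma$-essential frontier, and every connected fibred submanifold with $\Gamma$-essential frontier can be isotoped into it. We include collars of boundary tori, which has no effect on the next definition.

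\begin{defin}
$G(X,\Gamma)$ is the group of homeomorphisms of $(X,\Gamma)$ which preserve each component of $\partial X$ and are isotopic to homeomorphisms supported in $\Sigma(X,\Gamma)$.
\end{defin}

We also use Kneser--Haken finiteness (see~\cite{jaco}): a manifold with $n$ tetrahedra contains at most $20n$ disjoint, non-parallel, closed, two-sided incompressible surfaces.

Suppose that $V$ is a bundle whose fibre $c$ is a circle or an arc. A \emph{plug} of $V$ is a pure complementary region $c\times D^2$, attached along $c\times\partial D^2$ with matching fibres.

\begin{lem}\label{lem:fill}
Let $V\subset X$ be connected and fibred.
\begin{itemize}
\item[(a)] A homeomorphism which is supported in $V$ and preserves each component of $\partial X$ lies in $G(X,\Gamma)$.
\item[(b)] If $V\to Z$ is an $I$-bundle, or a circle bundle in the interior of $X$, and it has $m$ plugs, then $-\chi(Z)\le 21n+m$.
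\end{itemize}
\end{lem}

\begin{proof}
A frontier component which is not $\Gamma$-essential cuts off a \emph{trivial region} of one of three kinds.
\begin{itemize}
\item A compressible torus bounds a solid torus, because it contains an essential loop.
\item An incompressible annulus with inessential spanning arcs is parallel into a face.
\item A compressible annulus has boundary circles which bound pure discs in $\partial X$. These are not nested, since its spanning arcs are essential fibres. So it cuts off a pure $I\times D^2$.
\end{itemize}
Extend the fibration over the trivial regions outside $V$, and call the result $\hat V$. Either $\hat V$ has $\Gamma$-essential frontier and can be isotoped into $\Sigma(X,\Gamma)$, or it lies in a trivial region. A homeomorphism supported in a trivial region is isotopic to the identity. This proves (a).

For (b), let $\hat Z$ be $Z$ with the $m$ plugged holes capped off. If $\hat V$ lies in a trivial region then it fills that region, since any other frontier component would cut off a smaller one. In this case $\hat Z$ is a disc or an annulus.

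Now let the frontier be $\Gamma$-essential. For an $I$-bundle, $\hat Z$ is double covered by an incompressible subsurface of $\partial X$, so $-\chi(\hat Z)\le 3n$. For a circle bundle with $\chi(\hat Z)<-1$, cut $\hat Z$ into pieces of Euler characteristic $-1$ along at least $-\chi(\hat Z)-1$ two-sided curves. Every added solid torus other than a plug contains a singular fibre. So the corresponding pieces of $\hat V$ have incompressible boundary and non-abelian fundamental group. The tori over the curves are therefore incompressible and non-parallel in $X$, and there are at most $20n$ of them.
\end{proof}

\subsection{ESSENTIAL SURFACES IN NORMAL FORM}

The \emph{weight} of a surface is the number of points in which it meets the 1-skeleton. We quote four results on normal surfaces.
\begin{itemize}
\item[(N1)] A $\Gamma$-essential surface is isotopic to a normal surface of no greater weight (corollary 3.3.25 of~\cite{matveev}).
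\item[(N2)] Every normal surface is a sum of fundamental ones. The coordinates of fundamental and vertex surfaces are at most $7n2^{7n}$, so their number and weights are bounded (lemma 6.1 of~\cite{HLP}).
\item[(N3)] Suppose a $\Gamma$-essential normal surface $F_1+F_2$ has least weight in its isotopy class. Then $F_1$ is incompressible and $\Gamma$-boundary incompressible, and no component of it is a sphere, projective plane or pure disc. This is the Jaco--Oertel theorem~\cite{JO} in the form of 4.1.36 of~\cite{matveev}; for disconnected surfaces see section 2 of~\cite{lack}.
\item[(N4)] If $\partial X$ is compressible, there is a complete disc system consisting of vertex surfaces (theorem 6.2 of~\cite{JT}). A system of disjoint discs is \emph{complete} if it cuts $X$ into balls and manifolds with incompressible boundary.
\end{itemize}
We also need a fact about arcs in a compact, possibly non-orientable, surface (theorem 1.3 of~\cite{GHR}).
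\begin{itemize}
\item[(U)] Let $\gamma$ and $\beta$ be systems of $m$ and $b$ disjoint proper arcs with no endpoints in common, and let $\beta$ have connected complement. Then $|\phi(\gamma)\cap\beta|\le 3^bm$ for some homeomorphism $\phi$ fixing the boundary pointwise.
\end{itemize}

\begin{prop}\label{prop:weight}
Let $F$ be a $\Gamma$-essential surface in $X$. Suppose that the number of tetrahedra, $|F\cap\Gamma|$ and $b_0(F)+b_1(F)$ are at most $n$. Then $h(F)$ is a normal surface of bounded weight for some $h\in G(X,\Gamma)$.
\end{prop}

\begin{proof}
Replace $F$ by a normal surface of least weight in its orbit, and write it as a sum of fundamental surfaces. As in~\cite{matveev,lack}, consider the additive quantity $\kappa(F)=2|F\cap\Gamma|-\chi(F)\le3n$. By (N3), $\kappa$ is positive on every summand except the pure ones with $\chi=0$, where it vanishes. After doubling one-sided summands, it is therefore enough to bound $k$ whenever
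$$F=F_0+kT$$
with $T$ a $\Gamma$-essential torus or pure annulus.

\step{Step 1: a stack of curves.}
Choose a thin neighbourhood $T\times[0,k+1]$ in which $F_0$ and the 1-skeleton are vertical, and form the sum using the levels $1,\dots,k$. Call a component of $T\cap F_0$ trivial if it cuts a disc off $T$. Remove these discs from $T$, cut along the other components, and call the pieces \emph{patches}.

Every patch $A$ contains an essential circle or arc. Its copies $A\times\{i\}$, slightly shrunk, lie in $F$. Each trivial curve in the frontier of $A\times\{i\}$ cuts a pure disc off $F$, and such a disc contains no essential curve. Let $A_i$ be the union of $A\times\{i\}$ with these discs.

We claim that for some patch all of $A_1,\dots,A_k$ have positive weight. Otherwise choose an $A_i$ of weight zero for each patch, and use its discs, joined vertically to $T$, in place of the discs removed from $T$. This gives a $\pi_1$-injective map $(T,\partial T)\to(X,\partial X)$ which misses the 1-skeleton. For a torus this is impossible, as the complement of the 1-skeleton has free fundamental group. For an annulus it is impossible because each boundary circle would lie in a single triangle.

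Fix such a patch, and an essential circle or arc $c$ in it which misses the 1-skeleton. Put $E=c\times[0,k+1]$. Cutting $F$ along the $k$ curves of $F\cap E$ creates $2k$ \emph{ends}. Since $A_i$ meets $E$ only in $c\times\{i\}$, at least $k$ ends lie on pieces of positive weight.

A \emph{strip} is a pure piece $c\times I$ with ends $c\times\partial I$. If a component of $F$ consists entirely of strips, we do not count one of them as a strip. At most $20n$ ends are not on strips. Indeed, if $c$ is a circle, a piece other than an annulus has at most $3|\chi|$ ends. If $c$ is an arc, assign $\kappa+d/2$ to a piece with $d$ ends. These numbers add up to $\kappa(F)$, and each is at least $d/6$, except that a pure disc with two ends gets zero. Hence
\begin{equation}\label{eq:strips}
\text{at least $(k-20n)/2$ strips have positive weight.}
\end{equation}

\step{Step 2: passing to a surface.}
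A thin neighbourhood of $E$ and the strips is a bundle with fibre $c$. Its base is a disc $D$, coming from $E$, with one band for each strip. Add all plugs which miss $F$ to obtain a bundle $V\to Z$. Then $F\cap V$ is the preimage of a system $\gamma$ of at most $10n$ arcs. The surface $F$ enters each remaining plug through an end which is not on a strip. So $1-\chi(Z)\le42n$ by lemma~\ref{lem:fill}(b).

Regard the bands as disjoint loops based at $D$. Those which do not bound discs in $Z$ fall into $b\le3(1-\chi(Z))\le126n$ parallel classes, of sizes $n_1\le\dots\le n_b$. Choose a strip of least weight $w_j$ in the $j$-th class.

Isotope $\gamma$, and $F$ with it, so that the trivial loops are pulled into $D$ and each class runs through its chosen band. The part of $F$ over $D$ has weight zero, so $F\cap V$ now has weight $\sum n_jw_j$. The weight cannot have dropped. Thus every strip counted in~(\ref{eq:strips}) belongs to a class with $w_j>0$. We may assume that there is such a class. Let $J$ be the largest index with $w_J>0$.

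\step{Step 3: untangling.}
For $j\le J$, let $Z_j$ be the union of $D$ with the chosen bands numbered $j,\dots,b$. Then $\gamma\cap Z_j$ consists of at most
$$m_j=10n+n_1+\dots+n_{j-1}$$
arcs. By (U), some homeomorphism of $Z_j$ fixing its boundary makes these arcs cross the co-cores of the bands at most $3^bm_j$ times.

Since $X$ is orientable, the bundle over $Z_j$ is the orientation $I$-bundle or its fibrewise double. So this homeomorphism lifts to one which fixes the frontier. The lift lies in $G(X,\Gamma)$ by lemma~\ref{lem:fill}(a). If $n_j>3^bm_j$, it reduces each of $n_j,\dots,n_b$, and hence reduces the weight of $F$. Therefore $m_{j+1}\le(3^b+1)m_j$ for all $j\le J$, and
$$(k-20n)/2\le m_{J+1}\le10n(3^b+1)^b.$$
This bounds $k$.
\end{proof}

Each frontier component of $\Sigma(X,\Gamma)$ is preserved up to isotopy by $G(X,\Gamma)$. So the proposition shows in particular that these components are isotopic to surfaces of bounded weight.

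\section{STATEMENT OF THE MAIN THEOREM}
\label{sec:statement}

A \emph{Haken} manifold is irreducible, has possibly empty incompressible boundary, and contains an injective surface other than a disc or sphere. A \emph{semi-bundle} is the union of two twisted $I$-bundles along their horizontal boundaries. From now on \emph{(semi-)bundle} means a surface bundle over the circle or a semi-bundle. A piece of the JSJ-decomposition is \emph{strongly simple} if it has no essential torus, and no essential annulus with both ends on $\partial M$ or both on the decomposing surfaces.

\begin{defin}
A Haken manifold is \emph{fibre-free} if it is not a closed atoroidal (semi-)bundle, and every strongly simple piece which is a (semi-)bundle with boundary contains a closed injective surface that is not boundary parallel.
\end{defin}

This includes every manifold called fibre-free in~\cite{mij}. We use it only through the following consequence. Call $X$ a \emph{part} of $M$ if it is a connected, irreducible, $\pi_1$-injective 3-dimensional submanifold.
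\begin{itemize}
\item[(F)] Let $X$ be a part of a fibre-free manifold $M$, with incompressible boundary and no essential torus or annulus. If $X$ is a (semi-)bundle, then $\partial X\ne\emptyset$ and $X$ contains a closed essential surface of genus at least two.
\end{itemize}
Indeed, a closed $X$ would equal $M$. Otherwise $X$ is bounded by incompressible tori and is not Seifert fibred, so it is homeomorphic to a strongly simple piece by uniqueness of the JSJ-decomposition.

\begin{thm}\label{thm:main}
Let $P$ and $Q$ be triangulations of a fibre-free Haken 3-manifold $M$, with $p$ and $q$ tetrahedra. There is a homeomorphism $h$, supported in the characteristic submanifold and preserving each component of $\partial M$, such that at most
$$e^{2^{40p}}(p)+e^{2^{40q}}(q)$$
Pachner moves take $P$ to a triangulation isotopic to $h(Q)$.
\end{thm}

The proof consists in estimating the following number for $X=M$.

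\begin{defin}
The \emph{height} of $X$ is the least $H\le\infty$ with this property. For every pattern $\Gamma$, every $n$, and all triangulations $P,Q$ of $(X,\Gamma)$ with at most $n$ tetrahedra, some element of $G(X,\Gamma)$ has size at most $e^H(n)$ as a map from $Q$ to $P$.
\end{defin}

In looking for this element we are free to move either triangulation by any element of $G(X,\Gamma)$, whatever its size.

\section{THE HIERARCHY}
\label{sec:hier}

In this section $X$ is a part of a fibre-free manifold $M$, other than a ball. It has a pattern $\Gamma$ and triangulations $P,Q$ with at most $n$ tetrahedra.

\subsection{CHOOSING A SURFACE}

\begin{lem}\label{lem:choose}
There is a $\Gamma$-essential surface $F$, with $|F\cap\Gamma|$ and $b_0(F)+b_1(F)$ bounded, of the following kind.
\begin{itemize}
\item[(a)] If $\partial X$ is compressible, $F$ is a complete disc system.
\item[(b)] Otherwise, if $X$ contains an essential torus or annulus, $F$ is one.
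\item[(c)] Otherwise $F$ is connected and essential, $\chi(F)<0$, and $F$ is closed if $X$ is a (semi-)bundle.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), consider complete systems in which every disc meets $\Gamma$. Choose one which minimises $|F\cap\Gamma|$ and, subject to this, has the most discs. Both numbers are bounded by (N4). No disc is boundary parallel, or it could be discarded. A $\Gamma$-boundary compression would split one disc into two, keeping the system complete and $|F\cap\Gamma|$ unchanged. So $F$ is $\Gamma$-essential.

In case (b), proposition~\ref{prop:weight} with the empty pattern gives an essential torus or annulus of bounded weight.

In case (c), start with an essential surface $S$ of least weight in its isotopy class, again for the empty pattern. If $X$ is closed or a (semi-)bundle, take $S$ closed of genus at least two, using (F) in the second case, and choose a fundamental summand with $\chi<0$. Here $\partial X$ consists of tori, so this summand is not boundary parallel. Otherwise take $S$ with boundary, and choose a fundamental summand with boundary. Let $F$ be the chosen summand, doubled if it is one-sided. It is essential by (N3) applied to $2S$.

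In cases (b) and (c), finish by minimising $|F\cap\Gamma|$ through isotopies which ignore the pattern. This makes $F$ $\Gamma$-essential.
\end{proof}

Let $X'$ be the closure of the complement of a neighbourhood $F\times I$ which meets $\Gamma$ in vertical arcs. Let $F^\pm\subset\partial X'$ be the two copies of $F$. We call $F$ \emph{common} to $P$ and $Q$ if $F\times I$ is a subcomplex of both, triangulated as a product in each.

This can always be arranged at bounded cost. By proposition~\ref{prop:weight}, we can move each triangulation by an element of $G(X,\Gamma)$ so that $F$ is normal of bounded weight. We then subdivide along two parallel copies of $F$, and use lemma~\ref{lem:extend} to retriangulate the prisms between them.

For a part $Y$ with incompressible boundary, let $\eta(Y)$ be the largest number of disjoint, non-parallel, closed, connected essential surfaces in it. The \emph{rank} of $Y$ is $0$ for a ball, $1$ for the product of a closed surface with $I$, and $\eta(Y)+2$ otherwise.

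\begin{lem}\label{lem:rank}
In cases (b) and (c), each piece $Y$ obtained by cutting $X'$ along a complete disc system has smaller rank than $X$.
\end{lem}

\begin{proof}
If $X$ is a product, then $F$ is a vertical annulus and $Y$ is a ball. So suppose that $X$ is not a product, and that $Y$ is neither a ball nor a product. Push $Y$ into the interior of $X$. Its boundary is incompressible in $X$. If all of $\partial Y$ were boundary parallel, then $X-Y$ would be a collar of $\partial X$ containing $F$, which is impossible. So some component $S$ of $\partial Y$ is essential in $X$.

Closed incompressible surfaces in a product are isotopic to levels. Hence a family realising $\eta(Y)$, together with $S$, consists of essential non-parallel surfaces in $X$. Thus $\eta(Y)<\eta(X)$.
\end{proof}

\subsection{GLUING}

A \emph{multicurve} is a disjoint union of homotopically non-trivial simple closed curves. Its \emph{$P$-length} is the least number of crossings with the edges of $P$ in its isotopy class on the surface. Its \emph{length} is the larger of its $P$-length and its $Q$-length. In the next two proofs, bounded means at most $e^{H+C}(n)$.

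\begin{lem}\label{lem:glue}
Let $F$ be $\Gamma$-essential and common to $P$ and $Q$. Suppose that a possibly empty multicurve $\CC$ of length at most $n$ cuts $F$ into discs, annuli and pairs of pants. If the components of $X'$ have height at most $H$, then some element of $G(X,\Gamma)$ has size at most $e^{H+C}(n)$ from $Q$ to $P$.
\end{lem}

\begin{proof}
Enlarge $\partial F\cup\CC$ to a graph $\Delta$ as follows. Put a theta-shaped spine in each pair of pants. To each circle attach a short arc which cuts off a small disc, so that every component of $\Delta$ has vertices. The isotopy class of $\Delta$ has a bounded representative in each triangulation. After an isotopy and bounded subdivisions, $\Delta\times I$ is therefore a subcomplex of both. The faces of $\Delta$ in $F$ are discs and incompressible annuli $R_1,\dots,R_m$.

Give $X'$ the pattern $\Gamma'=(\Gamma\cap X')\cup\Delta^+\cup\Delta^-$, and put $G'=G(X',\Gamma')$ and $\Sigma'=\Sigma(X',\Gamma')$. By hypothesis there is a bounded $f\in G'$ from $Q$ to $P$.

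An element of $G'$ preserves each vertex and edge of $\Gamma'$, so it has a well-defined twisting number on each $R_i^\pm$. Measure twisting with the orientation of $\partial X'$, and let $\delta_i$ be the sum of the numbers on $R_i^+$ and $R_i^-$. This defines a homomorphism $\delta\colon G'\to\ZZ^m$. Its kernel consists of the maps whose restrictions to $F^+$ and $F^-$ are isotopic preserving $\Delta$. The vector $\delta(f)$ is bounded, because it records the twisting of the bounded homeomorphism $(f|F^+)^{-1}(f|F^-)$ of $F$.

\step{Claim.} There is a bounded $g\in G'$, from $P$ to $P$, with $\delta(g)=-\delta(f)$.

Isotope $f$ to be supported in $\Sigma'$, and consider a component $V$ of $\Sigma'$ which meets $F^+\cup F^-$. It does so in annuli around the cores of the $R_i^\pm$. We may take $V$ to be Seifert fibred, since an $I$-bundle over an annulus or M\"obius band is.

Any two components of $V\cap\partial X'$ are joined by a vertical annulus. The twist along it transfers one unit of twisting from one to the other. If $V$ meets a face outside $F^+\cup F^-$, such twists produce arbitrary twisting numbers on $V\cap F^\pm$. If not, they produce all collections with sum zero. In that case the twisting numbers of $f$ on $V\cap F^\pm$ do sum to zero, because $f$ preserves the Euler number of $V$ relative to a section over its boundary.

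Thus $\delta(f)$ is an integer combination of the vectors of twists along annuli joining distinct faces. These annuli are $\Gamma'$-essential. By proposition~\ref{prop:weight} each can be replaced by one of bounded weight joining the same faces, and the twist along it is then bounded. The vectors have the form $0$, $\pm\epsilon_i$ or $\epsilon_i-\epsilon_j$, where $\epsilon_i$ is the standard basis. Regard them as edges of a graph on $\{0,1,\dots,m\}$, and route each unit of $\delta(f)$ along a path. This uses at most $m\|\delta(f)\|_1$ twists and proves the claim.

\smallskip
Replace the original $f$ by $gf$. By lemma~\ref{lem:extend} it extends boundedly over the products of $I$ with the vertices, edges, disc faces and annular faces of $\Delta$, in that order. The last extension exists because $\delta=0$.

It remains to see that the resulting map lies in $G(X,\Gamma)$. Isotope it on $X'$ to be supported in $\Sigma'$. Then apply the Alexander trick over the vertices, edges and disc faces. The map is now supported in $\Sigma'\cup\bigcup(R_i\times I)$, with the $R_i$ slightly shrunk. The fibres match along the $R_i^\pm$, and they remain essential in $X$ because $F$ is $\Gamma$-essential. So lemma~\ref{lem:fill}(a) applies.
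\end{proof}

\subsection{A COMMON PANTS DECOMPOSITION}

\begin{lem}\label{lem:pants}
Let $F$ be as in lemma~\ref{lem:choose}(b) or (c), and common to $P$ and $Q$. Suppose that the components of $X'$, and all handlebodies, have height at most $H$. After moving $Q$ by an element of $G(X,\Gamma)$ which keeps $F$ common, there is a multicurve of length at most $e^{H+C}(n)$ cutting $F$ into annuli and pairs of pants.
\end{lem}

\begin{proof}
If $F$ is an annulus there is nothing to do. Otherwise give $X'$ the pattern $\Gamma'=(\Gamma\cap X')\cup\partial F^+\cup\partial F^-$. Define $G'$ and $\Sigma'$ as before, and put $\Phi=\Sigma'\cap\partial X'$. We record three facts.
\begin{itemize}
\item[(i)] There is a bounded $f\in G'$ from $Q$ to $P$. So the two lengths of a curve which $f$ fixes up to isotopy, such as a curve missing $\Phi$, have bounded ratio.
\item[(ii)] Each component of $\partial\Phi$ has bounded length, by proposition~\ref{prop:weight}.
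\item[(iii)] Let $B$ be an $I$-bundle component of $\Sigma'$, and let $\tau$ exchange the ends of its fibres. Then $\tau$ changes lengths by at most a bounded factor.
\end{itemize}
To see (iii), apply proposition~\ref{prop:weight} to the frontier of $B$, making $B$ a subcomplex of a bounded subdivision of $P$. Now $B$ is a handlebody or a component of $X'$, so it has height at most $H$. Taking the boundary of its horizontal boundary as pattern, we get a bounded homeomorphism to a triangulation in which $\tau$ is simplicial. This map is isotopic to a fibre-preserving one, so it commutes with $\tau$ up to isotopy. Bounded homeomorphisms change lengths by a bounded factor, and so does passing to an incompressible subsurface which is a subcomplex. The same argument applies to $Q$.

\step{Case 1: $\chi(F)<0$.}
Call a connected incompressible subsurface $U$ \emph{large} if $\chi(U)<0$ and it is not a pair of pants. A multicurve $\beta$ \emph{cuts} $U$ if it cannot be isotoped off $U$. In that case $U$ contains a non-peripheral curve $\beta'$ with
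\begin{equation}\label{eq:surgery}
\ell(\beta')\le2\ell(\beta)+2\ell(\partial U),
\end{equation}
where $\ell$ is either of the two lengths. To find it, put $\beta$ and $\partial U$ in minimal position. Take a non-peripheral component of $\beta$ inside $U$, or surger $\partial U$ along an arc of $\beta\cap U$, as in~\cite{MM}. The isotopy class of $\beta'$ can be chosen independently of the triangulation, and minimal position can be reached without increasing total length. This gives~(\ref{eq:surgery}).

Fix curves of bounded $Q$-length which fill $F$. Let $L$ be a bounded number exceeding their $Q$-lengths, the length of $\partial F$, and the constants in (i)--(iii).

\step{Claim.} Let $\CC\subset F$ be a multicurve such that $\CC\cup\partial F$ has length at most $r$, where $r\ge L$. If $F-\CC$ has large components, then one of them contains a non-peripheral curve of length at most $6L^2r$.

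Consider the large components $U$ whose pants decompositions have the most curves, and their copies $U^\pm\subset F^\pm$. Note that $\partial U$ has length at most $2r$. In each of the following situations~(\ref{eq:surgery}) gives the required curve.
\begin{itemize}
\item A component of $\partial\Phi$ cuts $U^\pm$. Take it as $\beta$ and use (ii).
\item $U^\pm$ can be isotoped off $\Phi$. Take a filling curve as $\beta$. This bounds the $Q$-length of $\beta'$, and (i) bounds its $P$-length.
\item $U^\pm$ can be isotoped into $\Phi$, necessarily into the horizontal boundary of an $I$-bundle, and $\tau(U^\pm)$ is cut by a copy of $\CC$. Apply~(\ref{eq:surgery}) in $\tau(U^\pm)$ and bring the curve back by $\tau$, using (iii) twice.
\end{itemize}

Suppose that none of these ever occurs. Then each $U^\pm$ lies in an $I$-bundle, and $\tau(U^\pm)$ lies either in $\partial X$ or in a copy of a component of $F-\CC$. In the second event it is isotopic to that whole copy, by maximality. So, after an isotopy, the surfaces $U^\pm$ and their images in $\partial X$ form the horizontal boundary of an $I$-bundle in $\Sigma'$. Add the products $U\times I$ to it, and let $Y$ be a component of the union.

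Either $Y$ is an $I$-bundle with horizontal boundary in $\partial X$, or it is a (semi-)bundle with fibre $U$. In the first case its horizontal boundary is incompressible and has $\chi<0$. So $Y$ contains an essential annulus of $X$, which is excluded in lemma~\ref{lem:choose}(c).

In the second case, a loop which winds around the base of $Y$ cannot be homotoped off $F$, because the $I$-fibres are essential arcs in $X'$. Hence $Y$ is $\pi_1$-injective and its boundary tori cannot be homotoped off $F$. As $X$ is atoroidal these tori are boundary parallel, and as $\pi_1Y$ is non-abelian $Y$ is $X$ with a collar removed. So $X$ is a (semi-)bundle. Then $\partial X\ne\emptyset$ by (F), and $F$ was chosen closed. But this means that $\partial Y$ can be homotoped off $F$. The contradiction proves the claim.

\smallskip
Start with $\CC=\emptyset$ and apply the claim at most $2|\chi(F)|$ times. We obtain a pants decomposition of length at most $L(7L^2)^{2|\chi(F)|}$, which is bounded.

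\step{Case 2: $F$ is a torus, but not a fibre of a torus bundle structure on $X$.}
We need one slope of bounded length. If no pure $\Gamma'$-essential annulus meets $F^+$, then the component of $\Sigma'$ at $F^+$ is a collar. So $f$ fixes every slope and (i) applies.

Otherwise take such an annulus. The component of $X'$ containing it is not $F\times I$. So either all its essential annuli have the same slope on $F^+$, or it is the twisted $I$-bundle over the Klein bottle (lemma 2.4 of~\cite{mijSF}). The latter has two essential annuli up to isotopy, of which exactly one separates. In both cases $G'$ preserves the slope of our annulus, and proposition~\ref{prop:weight} bounds its length.

\step{Case 3: $X$ is a torus bundle with fibre $F$.}
Each triangulation gives a basis of $H_1(F)$ consisting of curves of bounded length in that triangulation. By (iii) the holonomy $\varphi$ has a bounded matrix in both bases. Hence so does the quadratic form $\theta(v)=\det(v,\varphi v)$, whose discriminant is $(\mathrm{tr}\,\varphi)^2-4$. Let $v$ belong to the $Q$-basis, so that $\theta(v)$ is bounded.
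\begin{itemize}
\item If $|\mathrm{tr}\,\varphi|<2$, then $\theta$ is definite, so $v$ has bounded coordinates in the $P$-basis.
\item If $|\mathrm{tr}\,\varphi|=2$ and $\varphi\ne\pm1$, the invariant slope has bounded coordinates in both bases.
\item If $\varphi=\pm1$, then $X=\Sigma(X,\emptyset)$ and every element of $SL_2(\ZZ)$ extends over $X$. Move $Q$ so that $v$ joins the $P$-basis.
\item If $|\mathrm{tr}\,\varphi|>2$, write $\theta=xy$, where the linear forms $x,y$ have bounded coefficients in the $P$-basis. Their determinant has modulus at least one, and $\varphi$ multiplies them by $\lambda$ and $\lambda^{-1}$, where $|\lambda|>1$. Choose $k$ with $1\le|x(\varphi^kv)|\le|\lambda|$. Then $|y(\varphi^kv)|\le|\theta(v)|$, so $\varphi^kv$ has bounded coordinates in the $P$-basis. Isotope $Q$ around the bundle $k$ times.
\end{itemize}
In each case we obtain a slope of bounded length.
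\end{proof}

\section{PROOF OF THE MAIN THEOREM}
\label{sec:proof}

We first convert subdivisions into moves by the usual coning procedure (compare~\cite{mijS3,mijSF}).

\begin{lem}\label{lem:moves}
A triangulation $P$ is related to any bounded subdivision of it, up to isotopy, by boundedly many Pachner moves.
\end{lem}

\begin{proof}
Start with the subdivision. By the ball theorem, make it a cone inside each tetrahedron of $P$. Next make it a cone inside each triangle of $P$ by two-dimensional moves. The neighbouring tetrahedra form a suspension of that triangle, or a cone on it if it lies in the boundary. So each two-dimensional move costs two Pachner moves.

The result depends only on the number of vertices on each edge of $P$. Changing one of these numbers by one is a stellar subdivision of an edge, or its inverse. For an edge of valence $d$ this costs at most $d+3$ moves: introduce the new vertex beside the edge, join it to successive vertices of the link by 2--3 moves, and remove the old edge. So the subdivision and $P$ itself can both be taken to the same triangulation.
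\end{proof}

We can now prove theorem~\ref{thm:main}. Let $H_r$ be the supremum of the heights of the parts of $M$ which have incompressible boundary and rank at most $r$.

Rank zero means a ball, whose faces are discs (an empty pattern may first be replaced by a circle). Choose a bounded homeomorphism of the pattern which is isotopic to the identity, and extend it over the faces and the ball by lemma~\ref{lem:extend}. The extension is isotopic to the identity by the Alexander trick. So $H_0\le C$.

Next suppose that every complete disc system cuts a manifold into pieces of height at most $H$. Make the system of lemma~\ref{lem:choose}(a) common, and apply lemma~\ref{lem:glue} with $\CC=\emptyset$. This shows that the manifold has height at most $H+C$. In particular handlebodies have height at most $H_0+C$.

Now let $X$ have incompressible boundary and rank $r\ge1$. Choose $F$ by lemma~\ref{lem:choose} and make it common. By lemma~\ref{lem:rank} and the last paragraph, the components of $X'$ have height at most $H_{r-1}+C$. Applying lemma~\ref{lem:pants} and then lemma~\ref{lem:glue} gives
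$$H_r\le2H_{r-1}+C$$
for a new absolute constant $C$.

Every individual estimate we have used is at most doubly exponential in a polynomial of low degree, and so is at most $e^{10}$ of its input. Fewer than a hundred of them are composed in the base case, in one inductive step, or in lemma~\ref{lem:moves}. So we may take $C=1000$ for each of these, and then $H_r+1000\le1000\cdot2^{r+1}$. (Any $C\le2^{170}$ would be enough for the value $a=200$ of~\cite{mij}.)

Put $t=\max(p,q)$. By Kneser--Haken finiteness $M$ has rank $r\le20t+2$. So some $f\in G(M,\emptyset)$ has size at most $e^{H_r}(t)$ from $Q$ to $P$. In other words $P$ and $f(Q)$ have a common subdivision with at most this many tetrahedra. By lemma~\ref{lem:moves} they are related, up to isotopy, by at most $e^{H_r+1000}(t)$ Pachner moves, and
$$H_r+1000\le1000\cdot2^{20t+3}\le2^{40t}.$$
By the definition of $G(M,\emptyset)$, the map $f$ is isotopic to a homeomorphism $h$ which is supported in the characteristic submanifold and preserves each boundary component. This proves theorem~\ref{thm:main}.\hfill$\Box$

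\medskip
One difference of convention remains. For the torus bundles with holonomy of order 3, 4 or 6, the characteristic submanifold in~\cite{mij} is the complement of a fibre rather than all of $M$. The proof gives that version too. The fibre is the only incompressible torus, so it is made common by an isotopy, and lemma~\ref{lem:pants} does not move $Q$. The map from lemma~\ref{lem:glue} then acts on the fibre as a power of a Dehn twist commuting with the holonomy, hence trivially.

\begin{thebibliography}{99}\small
\bibitem{cooper} D. Cooper and D. D. Long, \emph{Virtually Haken Dehn-filling}, J. Differential Geom. 52 (1999), 173--187.
\bibitem{CL} A. Coward and M. Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. 136 (2014), 1023--1066.
\bibitem{GHR} J. Geelen, T. Huynh and R. B. Richter, \emph{Explicit bounds for graph minors}, J. Combin. Theory Ser. B 132 (2018), 80--106; arXiv:1305.1451.
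\bibitem{HLP} J. Hass, J. C. Lagarias and N. Pippenger, \emph{The computational complexity of knot and link problems}, J. ACM 46 (1999), 185--211.
\bibitem{jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.
\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology 23 (1984), 195--209.
\bibitem{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.
\bibitem{JT} W. Jaco and J. L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. 39 (1995), 358--406.
\bibitem{joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem{lack} M. Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923 (2026).
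\bibitem{lick} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.
\bibitem{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.
\bibitem{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner, \emph{Embeddability in the 3-sphere is decidable}, J. ACM 65 (2018), article 5.
\bibitem{matveev} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.
\bibitem{mijS3} A. Mijatovi\'c, \emph{Simplifying triangulations of $S^3$}, Pacific J. Math. 208 (2003), 291--324.
\bibitem{mijSF} A. Mijatovi\'c, \emph{Triangulations of Seifert fibred manifolds}, Math. Ann. 330 (2004), 235--273; arXiv:math/0301246.
\bibitem{mij} A. Mijatovi\'c, \emph{Triangulations of fibre-free Haken 3-manifolds}, Pacific J. Math. 219 (2005), 139--186; arXiv:math/0306116.
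\bibitem{pachner} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.
\end{thebibliography}

\end{document}
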